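\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Berg}{\cA^2_\nu(\Omega)}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Commutative Toeplitz algebras]{Commutative Toeplitz algebras on bounded symmetric domains: A classification via localization}
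\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the rich algebras of smooth bounded symbols on an irreducible bounded symmetric domain $\Omega\subset\C^n$ whose Toeplitz operators commute on all weighted Bergman spaces $\Berg$. Richness means, in essence, that $n$ of the symbols have independent complex differentials. We prove that every such algebra is invariant under an $n$-dimensional abelian group of automorphisms. Up to automorphisms, there are $n+2$ maximal ones on the unit ball, one on each tube type domain of higher rank, and none on the other domains. For real-analytic symbols satisfying a mild boundary condition, commutativity for a single weight $\nu\neq0$ forces the same conclusion. The weight $\nu=0$ is a true exception: the unweighted Bergman space of the disk carries commutative Toeplitz algebras, modeled on confocal ellipses, that come from no connected group. We show that these are the only exceptions having a closed regular level curve.
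\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Toeplitz operators on a Bergman space seldom commute. Finding the classes of symbols that generate commutative $C^*$-algebras has been a central problem of the subject for more than two decades \cite{V08}. The standard examples come from symmetry. Quiroga-Barranco and Vasilevski showed that the symbols invariant under a maximal abelian group of automorphisms of the unit ball $\B^n$ give commuting Toeplitz operators on every weighted Bergman space, and that there are $n+2$ such groups up to conjugacy \cite{QV07,QV08}. Dawson, \'Olafsson and Quiroga-Barranco related this phenomenon to multiplicity-free restrictions of representations and extended it to bounded symmetric domains \cite{DOQ15}. Much is now known about Toeplitz algebras invariant under a given group. In particular, Dewage \cite{D25} generalized the density theorem of Xia \cite{X15} to bounded symmetric domains and to their $H$-invariant Toeplitz algebras, for a range of weights. We refer to \cite{DDO26,R26} for recent work on invariant algebras.

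The converse problem asks whether commutativity forces symmetry. For the unit disk it was solved by Grudsky, Quiroga-Barranco and Vasilevski \cite{GQV06}. They proved that if a sufficiently rich space of smooth symbols gives commuting operators for \emph{all} weights, then the symbols are constant on the cycles of a pencil of geodesics. Their proof uses the asymptotic expansion of the commutator as the weight tends to infinity. A similar converse has been expected for the ball since \cite{QV07,QV08}. To our knowledge it has not been proved in any dimension above one, and no such converse was known for a single weight, even on the disk.

In this article, we prove the converse for every irreducible bounded symmetric domain $\Omega\subset\C^n$. Let $\cS$ be an algebra of smooth bounded real symbols. Suppose that it is rich, which holds for instance if the differentials $\partial a$, $a\in\cS$, span the holomorphic cotangent space on a connected dense set. Theorem \ref{theo:main} states that if the Toeplitz operators with symbols in $\cS$ commute for an unbounded set of weights, then $\cS$ is invariant under an $n$-dimensional abelian subgroup of $\mathrm{Aut}(\Omega)$. On the ball, this subgroup is one of the $n+2$ groups of \cite{QV08}. In higher rank, $\Omega$ must be of tube type, and in a tube realization the symbols depend only on $\operatorname{Im}z$. The theorem also states that \emph{one} weight $\nu\neq0$ is enough, provided that the symbols are real-analytic and satisfy a boundary condition that we call tameness. Semialgebraic symbols are tame, and so are symbols with a compact regular level set.

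The restriction $\nu\ne0$ cannot be removed. On the unweighted Bergman space of the disk, symbols that are constant on the conformal images of confocal ellipses give commuting Toeplitz operators, although they have no continuous symmetry. This rests on the classical orthogonality of the Chebyshev polynomials on confocal ellipses \cite{W34}. Theorem \ref{theo:disk} shows that there are no other exceptions with a closed regular level curve. Its closest relative is Szeg\H{o}'s description of the families of curves that share their orthogonal polynomials \cite{S35}.

Our method does not use the star product. The starting point is that commutativity survives when the weight is multiplied by a function of the symbols. Thus a single Bergman space already provides an asymptotic parameter, and we use it to concentrate the measure on one level set. Testing on high powers of a peak function, in the spirit of peak sections \cite{T90}, turns the Toeplitz operators into commuting differential operators along the level set. These in turn produce holomorphic vector fields that preserve the curvature of the weight. The curvature is a nonzero multiple of the Bergman metric exactly when $\nu\neq0$.

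Our hypotheses differ from those of \cite{GQV06}, where the symbols form a linear space with enough jets rather than an algebra. Also, we do not classify algebras with fewer than $n$ independent symbols, such as the radial symbols on $\B^n$ for $n\geq2$.

The paper proceeds as follows. Section \ref{sec:prelim} fixes notation and introduces rich and tame symbol algebras. In Section \ref{sec:tangential}, we attach differential operators to a family of level sets and show that their commutativity yields symmetries. Section \ref{sec:loc} contains the localization argument. In Section \ref{sec:main}, we prove Theorem \ref{theo:main}, the main result, and list some open questions. Section \ref{sec:disk} treats the unweighted Bergman space of the disk.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded symmetric domains}
We refer to \cite{FK90,L77} for the following facts. Let $\Omega\subset\C^n$ be an irreducible bounded symmetric domain of rank $r$, in its Harish-Chandra realization. It is convex and contains $0$. Let $G$ be the identity component of $\mathrm{Aut}(\Omega)$. We view its Lie algebra $\fg$ as an algebra of real vector fields on $\Omega$. If $J$ is the complex structure, then $\fg\cap J\fg=0$. A real vector field is called holomorphic if its local flow is holomorphic.

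Let $h(z,w)$ be the Jordan triple determinant, taken holomorphic in $z$, and write $h(z)=h(z,z)$. The form $-i\partial\bar\partial\log h$ is a positive multiple of the K\"ahler form of the Bergman metric. For $x\in\Omega$, the polynomial $h(\cdot,x)$ has no zeros on $\overline\Omega$, and the involution $\tau_x$ exchanging $0$ and $x$ is holomorphic near $\overline\Omega$. We have $h(w)=\prod_i(1-s_i^2)\le e^{-c|w|^2}$, where the $s_i$ are the singular values of $w$. Since $\tau_x$ is Lipschitz on $\Omega$, there is $c_x>0$ such that
\begin{equation}\label{eq:hpeak}
\frac{h(x)h(z)}{|h(z,x)|^2}=h(\tau_x z)\le e^{-c_x|z-x|^2},\quad z\in\Omega.
\end{equation}

On a simply connected real-analytic Riemannian manifold, every Killing field defined on a connected open set extends globally \cite{N60}. As the Bergman metric is complete, every holomorphic Killing field on a connected open subset of $\Omega$ is therefore the restriction of an element of $\fg$.

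\subsection{The Bergman space}
For $\nu>-1$, the Bergman space $\Berg$ is the space of holomorphic functions in $L^2(\Omega,h^\nu dz)$, where $dz$ is Lebesgue measure. For $a\in L^\infty(\Omega)$, the Toeplitz operator $T_a$ is the compression of multiplication by $a$ to $\Berg$. The universal cover $\widetilde G$ has a unitary representation $\pi_\nu$ on $\Berg$. It sends the reproducing kernel $K_x$ to a multiple of $K_{g\cdot x}$, and $\pi_\nu(g)T_a\pi_\nu(g)^*=T_{a\circ g^{-1}}$.

\subsection{Symbol algebras}
A \emph{symbol algebra} is a real algebra $\cS$ of bounded real-valued $C^\infty$ functions on $\Omega$ that contains the constants. Self-adjoint complex algebras are covered by taking their real elements. We say that $\cS$ is \emph{$\nu$-commutative} if the operators $T_a$, $a\in\cS$, commute on $\Berg$. The same then holds for symbols in the uniform closure of $\cS$.

For $u=(u_1,\dots,u_n)\in\cS^n$, let
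$$R(u)=\{z\in\Omega\mid \partial u_1\wedge\dots\wedge\partial u_n\neq0\text{ at }z\}.$$
The union of the sets $R(u)$ is the \emph{regular set} of $\cS$. On $R(u)$ the map $u$ is a submersion. Its level sets there, which we call \emph{leaves}, are maximally totally real: they have real dimension $n$, and their tangent spaces contain no complex line.

Let $L$ be a maximally totally real submanifold and $x\in L$. The differentials $dz_j|_L$ form a basis of the complexified cotangent space of $L$. Hence every finite jet at $x$ of a smooth function on $L$ is the jet of a holomorphic polynomial, and a holomorphic function on $\Omega$ that vanishes on $L$ is zero.

\begin{definition}\label{def:rich}
A symbol algebra $\cS$ is rich if it satisfies one of the following:
\begin{enumerate}
\item[(S)] its regular set is connected and dense;
\item[(A)] its regular set is nonempty, and all its elements are real-analytic on a common connected dense open subset of $\Omega$.
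\end{enumerate}
\end{definition}

For $u\in\cS^n$ and $t\in\R^n$, the \emph{cluster fiber} $Y_t\subset\overline\Omega$ is the set of limits of sequences $z_m\in\Omega$ with $u(z_m)\to t$. It is compact, and $Y_t\cap\Omega=u^{-1}(t)$. Every neighborhood of $Y_t$ contains $Y_{t'}$ for all $t'$ close to $t$.

\begin{definition}\label{def:tame}
A symbol algebra $\cS$ is tame if there are $u\in\cS^n$ and $x\in R(u)$ such that $x$ lies outside the polynomially convex hull of the compact set $Y_{u(x)}\setminus R(u)$.
\end{definition}

\begin{lemma}\label{lem:tame}
The algebra $\cS$ is tame if some $u\in\cS^n$ has one of these properties:
\begin{enumerate}
\item some nonempty cluster fiber is contained in $R(u)$;
\item $u$ is semialgebraic and $R(u)$ is dense;
\item $n=1$, and for some regular value $t\in u(\Omega)$ the set $Y_t$ omits a point of the unit circle.
\end{enumerate}
\end{lemma}

\begin{proof}
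Case (1) is immediate. In case (3), $Y_t\setminus R(u)$ is a proper closed subset of the circle, so it is polynomially convex.

In case (2), the set $\{(z,t)\mid z\in Y_t\setminus R(u)\}$ is the closure of the graph of $u$ with the graph over $R(u)$ removed. It is semialgebraic of dimension less than $2n$. Since $u(R(u))$ is open, it contains a point $t$ with $\dim(Y_t\setminus R(u))<n$. The functions $z_1,\dots,z_n$ are algebraically dependent on a semialgebraic set of real dimension less than $n$. So a nonzero holomorphic polynomial vanishes on $Y_t\setminus R(u)$, and hence on its hull. This polynomial cannot vanish on a whole leaf.
\end{proof}

\subsection{Model groups}
A \emph{model group} is a connected abelian Lie subgroup $H$ of $G$ that has a maximally totally real orbit. The second assertion below is known \cite{QV07,DOQ15}; we include a short proof.

\begin{lemma}\label{lem:model}
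Let $H$ be a model group. Its Lie algebra $\fh$ has dimension $n$ and is maximal abelian in $\fg$. For every $\nu>-1$, the Toeplitz operators with $H$-invariant bounded symbols commute on $\Berg$.
\end{lemma}

\begin{proof}
Let $H\cdot x$ be maximally totally real, and let $X_1,\dots,X_n\in\fh$ span its tangent space at $x$. The fields $X_j^{1,0}$ form a commuting holomorphic frame near $x$. If $Y\in\fg$ commutes with them, then $Y^{1,0}$ has constant coefficients in this frame. Thus $Y=A+JB$ with $A,B$ in the real span of the $X_j$. As $\fg\cap J\fg=0$, we get $B=0$. This proves the first assertion.

The connected subgroup of $\widetilde G$ with Lie algebra $\fh$ generates an abelian von Neumann algebra on $\Berg$. The vector $K_x$ is cyclic for it, because a holomorphic function vanishing on $H\cdot x$ is zero. Hence this algebra equals its commutant, which contains $T_a$ for every $H$-invariant $a$.
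\end{proof}

\begin{remark}\label{rem:moment}
The components $m_1,\dots,m_n$ of the moment map of a model group $H$ are $H$-invariant rational functions of $z$ and $\bar z$. The forms $\partial m_j$ are independent exactly off the zero set of $X_1^{1,0}\wedge\dots\wedge X_n^{1,0}$. So the functions $m_j/(1+m_j^2)^{1/2}$ generate a tame symbol algebra satisfying both {\rm(S)} and {\rm(A)}. In particular, the algebra of all smooth bounded real $H$-invariant functions is rich.
\end{remark}

\section{Tangential operators}\label{sec:tangential}

Fix $u\in\cS^n$ and a measure $\mu=W\,dz$, with $W$ smooth and positive. In this section we associate with them a family of differential operators on $R(u)$. Adjoints are formal adjoints with respect to $\mu$. A differential operator is \emph{tangential} if it commutes with multiplication by each $u_j$. In local coordinates $(s,t)$ with $t=u$, this means that it involves no $t$-derivatives.

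There are unique vector fields $V_1,\dots,V_n$ of type $(0,1)$ on $R(u)$ with $V_ju_l=\delta_{jl}$. They commute, since $[V_j,V_l]$ has type $(0,1)$ and annihilates $u$. A function is holomorphic exactly when all the $V_j$ annihilate it. Put
$$N_j=-V_j^*=\overline{V_j}+\dv_\mu\overline{V_j},\qquad D_j=N_j-V_j,\qquad D_{jl}=D_jD_l+[V_j,D_l].$$

\begin{lemma}\label{lem:D}
We have the following:
\begin{enumerate}
\item The operators $D_j$ and $D_{jl}$ are tangential and formally self-adjoint.
\item $D_j=iB_j+\dv_\mu\overline{V_j}$, where the real vector fields $B_j=i(V_j-\overline{V_j})$ form a frame of the leaves.
\item If $f$ is holomorphic, then $N_jf=D_jf$ and $N_jN_lf=D_{jl}f$.
\item If $F\in C^\infty(\R^n)$, $\varphi\in C_c^\infty(R(u))$ and $g$ is holomorphic, then
\begin{align*}
-\int(\partial_jF)(u)\,\varphi\,\bar g\,d\mu&=\int F(u)\,(N_j\varphi)\,\bar g\,d\mu,\\
\int(\partial_j\partial_lF)(u)\,\varphi\,\bar g\,d\mu&=\int F(u)\,(N_jN_l\varphi)\,\bar g\,d\mu.
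\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[V_j,u_l]=[N_j,u_l]=\delta_{jl}$, the operator $D_j$ is tangential. By the Jacobi identity, so is $[V_j,D_l]$. Self-adjointness follows from
$$D_j=-(V_j+V_j^*),\qquad D_{jl}=V_jV_l+V_j^*V_l^*+V_j^*V_l+V_l^*V_j.$$
The $B_j$ annihilate $u$, and they are independent because the $V_j$ and $\overline{V_j}$ together form a frame. This gives (1) and (2). Statement (3) follows from $N_j=D_j+V_j$ and $V_jf=0$. Finally, $\int N_j(F(u)\varphi)\,\bar g\,d\mu=0$ because $V_jg=0$. This is the first identity in (4), and applying it twice gives the second.
\end{proof}

\begin{proposition}\label{prop:symmetry}
Let $U\subset R(u)$ be an open set such that $u(U)$ is a box and the fibers of $u|_U$ are connected. Suppose that, on $U$, each $D_j$ commutes with all $D_l$ and all $D_{lm}$. Then there are commuting real holomorphic vector fields $X_1,\dots,X_n$ on $U$ that form a frame of the leaves and preserve $i\partial\bar\partial\log W$.
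\end{proposition}

\begin{proof}
Put $D_0=1$. Let $\mathcal E$ be the set of operators $\sum_{m=0}^nc_m(u)D_m$, with $c_m$ smooth and real on $u(U)$. Its elements are self-adjoint and commute with one another. We regard $\mathcal E$ as the space of sections of a real vector bundle of rank $n+1$ over $u(U)$.

We claim that $[V_j,D_l]\in\mathcal E$ for $1\le j,l\le n$. This operator is tangential and of order at most one. By Lemma \ref{lem:D}(2), it is uniquely of the form $\sum_mc_mD_m$, with $c_m$ smooth complex functions on $U$. It also equals $D_{jl}-D_jD_l$, so it is self-adjoint and commutes with every $D_p$. The latter property gives $\sum_m(B_pc_m)D_m=0$. Thus each $c_m$ is a function of $u$, and self-adjointness shows that it is real. The claim follows.

Since $[V_j,c(u)E]=(\partial_jc)(u)E+c(u)[V_j,E]$, the formula $\nabla_jE=[V_j,E]$ defines a connection on our bundle. It is flat, because the $V_j$ commute. As $u(U)$ is a box, there is a parallel frame $E_0=1,E_1,\dots,E_n$. For $m\geq1$, write
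$$-iE_m=X_m+b_m,$$
where $X_m$ is a vector field and $b_m$ is a function. The $X_m$ are real, they commute, and they form a frame of the leaves. The equation $[V_j,E_m]=0$ says that $[V_j,X_m]=0$ and $V_jb_m=0$. Hence both $X_m$ and $b_m$ are holomorphic. Since $X_m+b_m$ is skew-adjoint,
$$X_m\log W+\dv_{dz}X_m=\dv_\mu X_m=2\operatorname{Re}b_m.$$
The Lebesgue divergence of a real holomorphic vector field is pluriharmonic. Therefore $X_m\log W$ is pluriharmonic, which means that $X_m$ preserves $i\partial\bar\partial\log W$.
\end{proof}

\begin{remark}\label{rem:unique}
On a connected open subset of $U$, every real holomorphic vector field tangent to the leaves is a constant real combination of the $X_m$. Indeed, its coefficients in this frame are both real and holomorphic.
\end{remark}

\section{Localization}\label{sec:loc}

In this section, we pass from commuting Toeplitz operators to commuting tangential operators.

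\subsection{Peak points}
Let $u\in\cS^n$. We call $x\in R(u)$ a \emph{peak point} if there are an entire function $\psi$ and $c>0$ such that
\begin{equation}\label{eq:peak}
\psi(x)=1,\qquad|\psi(z)|^2\le e^{-c|z-x|^2}\quad\text{for }z\in Y_{u(x)}.
\end{equation}

\begin{lemma}\label{lem:peak}
If $\cS$ is tame, then for some $u\in\cS^n$ the set of peak points has nonempty interior.
\end{lemma}

\begin{proof}
By tameness, there are $u$, a point $x_0\in R(u)$ and a polynomial $P$ with $P(x_0)=1$ and $|P|<1$ on $Y\setminus R(u)$, where $Y=Y_{u(x_0)}$. For a large integer $m$, the maximum of $|P|^{2m}e^{|z|^2}$ on $Y$ is attained at a point $x_1\in R(u)$. Let $\psi_1$ be the multiple of $P(z)^me^{\ip{z}{x_1}}$ with $\psi_1(x_1)=1$. Since
$$2\operatorname{Re}\ip{z}{x_1}=|z|^2-|z-x_1|^2+|x_1|^2,$$
we have $|\psi_1(z)|^2\le e^{-|z-x_1|^2}$ on $Y$.

Choose coordinates $(s,t)$, with $t=u$, on a small box $U$ about $x_1$ on which the $s$-Hessian of $\log|\psi_1|$ is uniformly negative definite. For $x$ near $x_1$, choose a complex linear form $\ell_x$ such that the $s$-gradient of $\log|\psi_1e^{\ell_x}|$ vanishes at $x$. We can arrange that $\ell_x\to0$ as $x\to x_1$. Let $\psi_x$ be the multiple of $\psi_1e^{\ell_x}$ with $\psi_x(x)=1$. For $x$ close to $x_1$, the $s$-Hessian of $\log|\psi_x|$ is still uniformly negative definite, so \eqref{eq:peak} holds on $Y_{u(x)}\cap U$. By the semicontinuity of the cluster fibers, $|\psi_x|$ is bounded away from $1$ on $Y_{u(x)}\setminus U$. As $\overline\Omega$ is bounded, \eqref{eq:peak} holds there too, with a smaller constant.
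\end{proof}

\subsection{A change of weight}\label{subsec:weight}
Fix $u\in\cS^n$ and $x\in R(u)$. After subtracting constants, we may assume that $u(x)=0$. We treat two cases together.
\begin{enumerate}
\item[(I)] The algebra $\cS$ is $\nu$-commutative and $x$ is a peak point. Let $\psi$ be as in \eqref{eq:peak}, let $\kappa=0$, and let $k$ run through the positive integers.
\item[(II)] The algebra $\cS$ is $k$-commutative for all $k$ in an unbounded set of positive numbers. Let $\psi=h(x)^{1/2}/h(\cdot,x)$, $\kappa=1$ and $\nu=0$, and let $k$ run through this set.
\end{enumerate}
In both cases, put
$$\mu_k=h^{\nu+\kappa k}dz,\qquad\Phi=\log|\psi|^2+\kappa\log h.$$
Then $\psi^k$ is bounded and holomorphic on $\Omega$, the algebra $\cS$ is $(\nu+\kappa k)$-commutative, and $|\psi^k|^2\mu_k=e^{k\Phi}h^\nu dz$. The function $\Phi$ is bounded above.

Choose coordinates $(s,t)$ centered at $x$, with $t=u$, on a box $U\subset R(u)$ on which $\psi\ne0$. Let $\chi\in C_c^\infty(U)$ be real and equal to $1$ on a smaller open box $U_0\ni x$. By \eqref{eq:peak} or \eqref{eq:hpeak},
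\begin{equation}\label{eq:Phi}
-C|s|^2-C|t|\le\Phi\le-c|s|^2+C|t|\quad\text{on }U_0.
\end{equation}
There is also $\eta>0$ such that
\begin{equation}\label{eq:eta}
\Phi\le-\eta\quad\text{on }\{|u|\le\eta\}\setminus U_0.
\end{equation}
In case (II), this follows from \eqref{eq:hpeak}. If it failed in case (I), we would find a point of $Y_0\setminus U_0$ at which $|\psi|\geq1$.

Now put
$$\eps=e^{-\eta k/(n+9)},\qquad F(t)=\eps^{-n}e^{-|t|^2/\eps^2}.$$
Let $\ip{\cdot}{\cdot}_k$ and $\|\cdot\|_k$ be the inner product and norm of $L^2(\Omega,F(u)\mu_k)$. For fixed $k$, the function $F(u)$ is bounded above and below by positive constants. So the holomorphic functions in this space are those of $\cA^2_{\nu+\kappa k}(\Omega)$. Let $\Pi$ be the orthogonal projection onto them. For $b\in\cS$ and holomorphic $f$, put $S_bf=\Pi(bf)$.

\begin{lemma}\label{lem:reweight}
For each $k$, the operators $S_b$, $b\in\cS$, commute and are self-adjoint for $\ip{\cdot}{\cdot}_k$.
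\end{lemma}

\begin{proof}
Self-adjointness is clear. On $\cA^2_{\nu+\kappa k}(\Omega)$, the operator $T_{F(u)}$ is invertible and $S_b=T_{F(u)}^{-1}T_{bF(u)}$. By the Weierstrass theorem, $F(u)$ and $bF(u)$ lie in the uniform closure of $\cS$. So all these Toeplitz operators commute.
\end{proof}

\subsection{Wave packets}
A \emph{packet} is a family $q(z,k)\psi(z)^k$, where $q$ is a polynomial in $z$ and $k$. A family of functions, or of numbers, is \emph{negligible} if its norm $\|\cdot\|_k$, or its modulus, is $O(k^{-M})$ for every $M$.

\begin{lemma}\label{lem:packets}
Let $d=\sum_{i=0}^mk^id_i$, where $d_i\in C^\infty(U)$.
\begin{enumerate}
\item If $e_k$ vanishes on $U_0$ and $|e_k|\le Ck^C\eps^{-4}$ on $\Omega$, then $e_k\psi^k$ is negligible.
\item We have $\|\chi d\psi^k\|_k=O(k^m)$. For every $M$, there is a packet $g$ such that $\|\chi d\psi^k-g\|_k=O(k^{-M})$.
\item If $\chi d\psi^k$ is negligible, then $d_i(x)=0$ for all $i$.
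\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1): We must estimate $\int|e_k|^2e^{k\Phi}F(u)h^\nu dz$. By \eqref{eq:eta}, the region $|u|\le\eta$ contributes at most a constant times $k^{2C}\eps^{-n-8}e^{-\eta k}=k^{2C}\eps$. On the region $|u|>\eta$, the factor $e^{-\eta^2/\eps^2}$ decays faster than any exponential in $k$, while the other factors grow at most exponentially.

Proof of (2): By (1), only the integrals over $U_0$ matter. Since $k\eps\to0$, the upper bound in \eqref{eq:Phi} gives
\begin{equation}\label{eq:laplace}
\int_{U_0}(|t|+|s|^{p})^2e^{k\Phi}F(t)\,ds\,dt=O(\eps^2+k^{-p})
\end{equation}
for each integer $p\geq0$. The case $p=0$ proves the first assertion. Next, choose holomorphic polynomials $q_i$ that agree with $d_i$ to order $p$ at $x$ along the leaf $t=0$. Then $|d_i-q_i|\le C(|t|+|s|^p)$ on $U_0$. By \eqref{eq:laplace}, the packet $g=\sum_ik^iq_i\psi^k$ is within $O(k^{m-p/2})$ of $\chi d\psi^k$.

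Proof of (3): On the region $|s|<k^{-1/2}$, $|t|<\eps$, we have $e^{k\Phi}F(t)\geq c\eps^{-n}$ by \eqref{eq:Phi}. On that region, replacing $t$ by $0$ changes $d$ by $O(k^m\eps)$. Hence
$$\int_{|\sigma|<1}\big|d(k^{-1/2}\sigma,0)\big|^2d\sigma$$
is negligible. It follows that the Taylor polynomial of $\sigma\mapsto d(k^{-1/2}\sigma,0)$ of degree less than $p$ has $L^2$ norm $O(k^{m-p/2})$ on the unit ball. All norms on polynomials of degree less than $p$ are equivalent, so its constant term $\sum_ik^id_i(x)$ is $O(k^{m-p/2})$. Taking $p>2m$, we see that this polynomial in $k$ is zero.
\end{proof}

\subsection{From Toeplitz operators to tangential operators}
Form the operators of Section \ref{sec:tangential} with the measure $\mu_k$. Their coefficients are polynomials in $k$. We consider the following triples $(b,N,D)$:
\begin{equation}\label{eq:triples}
\Big(-\frac{\partial_jF}{F}(u),\,N_j,\,D_j\Big),\qquad
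\Big(\frac{\partial_j\partial_lF}{F}(u),\,N_jN_l,\,D_{jl}\Big),\qquad
(a,a,a),\quad a\in\cS.
\end{equation}
In the first two, $b$ is a polynomial in $u$. Thus in all cases $b\in\cS$ and $|b|\le C\eps^{-4}$.

\begin{lemma}\label{lem:SD}
If $f$ is a packet and $(b,N,D)$ is one of the triples \eqref{eq:triples}, then $S_bf-\chi Df$ is negligible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:D}(4), $\Pi(b\chi f)=\Pi(N(\chi f))$. Therefore
$$S_bf=\Pi(\chi Df)+\Pi\big(N(\chi f)-\chi Df\big)+\Pi\big(b(1-\chi)f\big).$$
By Lemma \ref{lem:D}(3), $N(\chi f)-\chi Df$ vanishes on $U_0$. So the last two terms are negligible by Lemma \ref{lem:packets}(1). By Lemma \ref{lem:packets}(2), $\chi Df$ is within $O(k^{-M})$ of the range of $\Pi$, for every $M$. Hence $\Pi(\chi Df)-\chi Df$ is negligible too.
\end{proof}

\begin{proposition}\label{prop:loc}
Assume {\rm(I)} or {\rm(II)}. Form $D_j$ and $D_{jl}$ with the measure $h^\nu dz$ in case {\rm(I)}, and with $h\,dz$ in case {\rm(II)}. Then the commutator of any two of the operators $D_j$, $D_{jl}$ and $a\in\cS$ has all its coefficients equal to zero at $x$.
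\end{proposition}

\begin{proof}
Let $(b,N,D)$ and $(b',N',D')$ be two of the triples \eqref{eq:triples}, and let $f,g$ be packets. By Lemma \ref{lem:reweight},
$$\ip{S_{b'}f}{S_bg}_k=\ip{S_bf}{S_{b'}g}_k.$$
By Lemmas \ref{lem:SD} and \ref{lem:packets}, we may replace $S_bf$ by $D(\chi f)$, and similarly for the other three terms, at the cost of a negligible error. Since $D$ and $D'$ are tangential, they are formally self-adjoint for $F(u)\mu_k$ as well. Hence $\ip{[D,D'](\chi f)}{\chi g}_k$ is negligible. By Lemma \ref{lem:packets}(1), so is $\ip{w}{g}_k$, where $w=\chi[D,D']f$.

By Lemma \ref{lem:packets}(2), $\|w\|_k=O(k^m)$ for some $m$, and we can choose $g$ with $\|w-g\|_k=O(k^{-M})$. Then
$$\|w\|_k^2=\ip{w}{g}_k+O(k^{m-M})=O(k^{m-M}).$$
Since $M$ is arbitrary, $w$ is negligible.

Take $f=q\psi^k$, where $q$ is a polynomial in $z$. By Lemma \ref{lem:packets}(3), the value of $\psi^{-k}[D,D'](q\psi^k)$ at $x$ is the zero polynomial in $k$. Evaluating this polynomial at $k=1$ gives $[D,D'](q\psi)(x)=0$, for the operators formed with $\mu_1$. This is the measure in the statement. The operator $[D,D']$ is tangential, and the functions $q\psi$ realize every finite jet along the leaf at $x$. Therefore all its coefficients vanish at $x$.
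\end{proof}

\section{Commutative Toeplitz algebras}\label{sec:main}

\subsection{The list of model groups}
In higher rank we use a theorem of Ochiai \cite{O70}, in the form given in \cite{M99}. Let $\Omega^*$ be the compact dual of $\Omega$. The highest weight vectors of the isotropy representation define a field of cones in the tangent bundle of $\Omega^*$, which is invariant under all automorphisms. The theorem says that if $r\geq2$, then every biholomorphism between connected open subsets of $\Omega^*$ that preserves this field extends to an automorphism of $\Omega^*$. Our use of it follows the argument of Fu and Hwang for actions of vector groups \cite{FH14}.

\begin{proposition}\label{prop:list}
Up to conjugacy, the model groups are as follows.
\begin{enumerate}
\item If $\Omega=\B^n$, they are the $n+2$ groups of \cite{QV08}: quasi-elliptic, quasi-parabolic, quasi-hyperbolic, nilpotent and quasi-nilpotent.
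\item If $r\geq2$ and $\Omega$ is of tube type, the only one is the group of real translations in a tube realization.
\item If $r\geq2$ and $\Omega$ is not of tube type, there are none.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{QV08}, every connected maximal abelian subgroup of $\mathrm{Aut}(\B^n)$ is conjugate to one of the groups in (1), and their generic orbits are Lagrangian. So (1) follows from Lemma \ref{lem:model}.

Let $r\geq2$ and let $H$ be a model group. After conjugating, we may assume that $H\cdot0$ is maximally totally real. Identify $\fg_\C$ with the algebra of holomorphic vector fields on $\Omega^*$. Let $\fp^+\subset\fg_\C$ be the translations of the Harish-Chandra chart $\C^n\subset\Omega^*$. This is the nilradical of a parabolic subalgebra. The maps
$$\alpha:\fh_\C\to\Omega^*,\qquad\beta:\fp^+\to\Omega^*,\qquad Y\mapsto\exp(Y)\cdot0,$$
are biholomorphic near $0$, and each intertwines translations with automorphisms. So each pulls the field of cones back to a constant field. With $A=(d\beta_0)^{-1}d\alpha_0$, the local map $\beta\circ A\circ\alpha^{-1}$ therefore preserves the cones. It extends to an automorphism of $\Omega^*$, which carries $\fh_\C$ to $\fp^+$.

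Thus $\fh_\C$ is the nilradical of a parabolic subalgebra, namely its normalizer. This normalizer is stable under conjugation with respect to $\fg$. Hence $\fh$ is the nilradical of a parabolic subalgebra of $\fg$. Conjugacy classes of parabolic subalgebras correspond to sets of simple restricted roots. A nonzero nilradical is abelian exactly when the coefficients of the highest root on the corresponding set add up to $1$. The restricted root system is $C_r$ in the tube case and $BC_r$ otherwise \cite{Mo64}. The highest root has coefficients $(2,\dots,2,1)$ in the first case and $(2,\dots,2)$ in the second. So there is at most one class of model groups in the tube case, and none otherwise. The real translations of a tube domain clearly form a model group.
\end{proof}

\subsection{The classification}
We can now prove our main result.

\begin{theorem}\label{theo:main}
Let $\Omega\subset\C^n$ be an irreducible bounded symmetric domain, and let $\cS$ be a rich symbol algebra. The following are equivalent:
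\begin{enumerate}
\item $\cS$ is $\nu$-commutative for every $\nu>-1$.
\item $\cS$ is $\nu$-commutative for an unbounded set of $\nu$.
\item The elements of $\cS$ are invariant under a conjugate of one of the groups listed in Proposition \ref{prop:list}.
\end{enumerate}
If $\cS$ is tame and satisfies {\rm(A)}, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\cS$ is $\nu$-commutative for one $\nu\neq0$.
\end{enumerate}
In particular, up to automorphisms, the number of maximal rich symbol algebras satisfying {\rm(1)} is $n+2$ on $\B^n$, one on each tube type domain of rank at least two, and zero on the remaining domains.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:model}, (3) implies (1). Clearly (1) implies (2) and (4).

Assume (2), or assume (4) with $\cS$ tame. We have an open set $O\subset R(u)$ at each point of which Proposition \ref{prop:loc} applies. Under (2), $O$ can be any of the sets $R(u)$. Under (4), it is provided by Lemma \ref{lem:peak}. On $O$, the operators $D_j$, $D_{jl}$ and $a\in\cS$ commute. They are formed with the weight $W=h$ under (2) and $W=h^\nu$ under (4). In both cases, $i\partial\bar\partial\log W$ is a nonzero multiple of the Bergman K\"ahler form.

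Let $x\in O$. By Proposition \ref{prop:symmetry}, there are $n$ commuting holomorphic Killing fields near $x$ that form a frame of the leaves. They extend to a basis of an abelian subalgebra $\fh_x\subset\fg$, which is the Lie algebra of a model group. Since $0=[D_j,a]=iB_ja$, the elements of $\fh_x$ annihilate all $a\in\cS$ on a common neighborhood of $x$.

If (A) holds, this neighborhood meets the connected dense open set on which the symbols are analytic. By analytic continuation and continuity, $\fh_x$ annihilates $\cS$ on all of $\Omega$.

If (S) and (2) hold, then $\fh_x$ is defined at every regular point. By Remark \ref{rem:unique}, it consists of all the elements of $\fg$ that annihilate $\cS$ near $x$. So it does not depend on $u$, and it is locally constant in $x$. The regular set is connected and dense, so again $\fh_x$ annihilates $\cS$ on $\Omega$. In either case, (3) follows from Proposition \ref{prop:list}.

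Finally, the smooth bounded real functions invariant under a model group $H$ form a rich algebra by Remark \ref{rem:moment}, and this algebra determines $H$ by Remark \ref{rem:unique}. This proves the last assertion.
\end{proof}

\subsection{Discussion}
By Theorem \ref{theo:main}, the commutative $C^*$-algebras that arise from rich symbol algebras all lie in $H$-invariant Toeplitz algebras of the kind studied in \cite{D25}. We also note that Section \ref{sec:tangential} and case (I) of Section \ref{sec:loc} do not use the symmetry of $\Omega$. They apply to any bounded domain with a smooth positive integrable weight $W$. On such a domain, a tame symbol algebra with commuting Toeplitz operators can exist only if $i\partial\bar\partial\log W$ has $n$ commuting holomorphic symmetries on some open set.

The following questions remain.
\begin{enumerate}
\item Suppose that $\cS$ is $\nu$-commutative for every $\nu$ but has no regular point. Is it invariant under a subgroup, possibly nonabelian, to which $\pi_\nu$ restricts without multiplicities?
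\item Are tameness and analyticity needed in condition (4)? Our method does not reach, for instance, symbols invariant under a cocompact lattice.
\item Does Theorem \ref{theo:main} extend to $\nu=0$ when $n\geq2$?
\end{enumerate}

\section{The unweighted Bergman space of the disk}\label{sec:disk}

In this section, $\Omega$ is the unit disk $\D$ and $\nu=0$. If $g$ maps $\D$ conformally onto a domain $\Omega'$, then $f\mapsto(f\circ g)g'$ is a unitary map from $\cA^2_0(\Omega')$ onto $\cA^2_0(\D)$ that intertwines $T_a$ with $T_{a\circ g}$.

\subsection{Confocal ellipses}
Fix $\beta\in\C$. Write $z=\zeta+\beta/\zeta$ with $|\zeta|\geq|\beta|^{1/2}$, and put $\rho_\beta(z)=|\zeta|$. For $\beta=0$ this means $\zeta=z$. The level curves of $\rho_\beta$ are concentric circles if $\beta=0$, and confocal ellipses otherwise. For $R>|\beta|^{1/2}$, let $E(\beta,R)=\{\rho_\beta<R\}$. Let $P_m$, $m\geq1$, be the polynomial of degree $m$ with $P_m(z)=\zeta^m+\beta^m\zeta^{-m}$.

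\begin{lemma}\label{lem:cheb}
Let $a$ be a bounded real measurable function on $\C$ with compact support. Then $\int aP_m'\overline{P_l'}\,dz=0$ for all $m\neq l$ if and only if $a$ is almost everywhere equal to a function of $\rho_\beta$.
\end{lemma}

\begin{proof}
With $\zeta=\rho e^{i\theta}$, the integral equals
$$ml\int_{|\beta|^{1/2}}^\infty\int_0^{2\pi}a\,(\zeta^m-\beta^m\zeta^{-m})\,\overline{(\zeta^l-\beta^l\zeta^{-l})}\,d\theta\,\frac{d\rho}{\rho}.$$
If $a$ depends only on $\rho$, the inner integral vanishes for $m\ne l$.

Conversely, fix $k\geq1$, take $m=l+k$, and put $a_k(\rho)=\int_0^{2\pi}ae^{ik\theta}d\theta$. When the product is expanded, every term except $\zeta^m\bar\zeta^l$ contributes $O(|\beta|^l)$. Hence
$$\int a_k(\rho)\rho^{2l+k-1}d\rho=O(|\beta|^l),\quad l\geq1.$$
These are the moments of the image of the measure $a_k(\rho)\rho^{k+1}d\rho$ under $\rho\mapsto\rho^2$. So the Cauchy transform of that image extends holomorphically to $\{|\xi|>|\beta|\}$. By Stieltjes inversion, $a_k=0$ almost everywhere. Since $a$ is real and $k\geq1$ was arbitrary, $a$ does not depend on $\theta$.
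\end{proof}

\begin{proposition}\label{prop:exotic}
Let $g$ map $\D$ conformally onto $E(\beta,R)$. The Toeplitz operators whose symbols are bounded functions of $\rho_\beta\circ g$ commute on $\cA^2_0(\D)$. If $\beta\neq0$, these symbols include a tame symbol algebra satisfying {\rm(S)} and {\rm(A)} that is invariant under no nontrivial connected subgroup of $G$.
\end{proposition}

\begin{proof}
Polynomials are dense in $\cA^2_0(E(\beta,R))$. By Lemma \ref{lem:cheb}, the $P_m'$ form an orthogonal basis of this space that diagonalizes all the operators in question.

Let $\beta\neq0$ and $y=\rho_\beta-|\beta|^{1/2}$. The function $y$ vanishes on the segment joining the foci. Off this segment it is real-analytic, with nonzero gradient, and each of its derivatives is bounded on $E(\beta,R)$ by a power of $1/y$. Hence $u=e^{-1/y}\circ g$, extended by zero, is smooth. The algebra it generates satisfies (S) and (A), and it is tame by Lemma \ref{lem:tame}(1). A connected group preserving $u$ fixes both endpoints of the arc $\{u=0\}$. An automorphism of $\D$ with two fixed points in $\D$ is the identity.
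\end{proof}

By Theorem \ref{theo:main}, this algebra is $\nu$-commutative for $\nu=0$ and for no other weight.

\subsection{Symbols with a closed level curve}
The next theorem requires no analyticity.

\begin{theorem}\label{theo:disk}
Let $\cS$ be a symbol algebra on $\D$. Suppose that, for some $u\in\cS$, some cluster fiber is a Jordan curve contained in $R(u)$. Then $\cS$ is $0$-commutative if and only if there is a conformal map $g$ of $\D$ onto some $E(\beta,R)$ such that every element of $\cS$ is a function of $\rho_\beta\circ g$.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{prop:exotic}. Assume that $\cS$ is $0$-commutative. For a small open interval $I$, the set $U=u^{-1}(I)$ is an annulus with compact closure in $R(u)$, and the cluster fibers over $I$ are smooth Jordan curves.

\emph{Step 1: The curves are conformally circles.} Let $x$ lie on one of these curves $L$. Take $p$ close to $x$ on the outer normal. Then $|z-p|^2\geq|x-p|^2+\frac12|z-x|^2$ on $L$. Write
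$$\frac{x-p}{z-p}=1+c_1(z-x)+(z-x)^2q(z),$$
and use Runge's theorem to approximate $q$ uniformly on $L$ by a polynomial. This gives a polynomial satisfying \eqref{eq:peak}. Thus every point of $U$ is a peak point.

By Propositions \ref{prop:loc} and \ref{prop:symmetry}, there is a nonvanishing holomorphic vector field on $U$ tangent to the curves. Its dual holomorphic $1$-form is real along the curves. Exponentiating a suitable imaginary multiple of its primitive gives a conformal map $\zeta$ of $U$ onto an annulus $\rho_1<|\zeta|<\rho_2$. The curves become the circles $|\zeta|=\rho$, and we choose the sign so that $|\zeta|$ increases outward.

Let $\Delta$ be the union of $U$ and the interiors of the curves. Gluing $\Delta$ to $\{|\zeta|>\rho_1\}\cup\{\infty\}$ along $U$ gives a sphere. Let $g$ be its uniformizing map with $g=\zeta+O(1/\zeta)$ at $\infty$. A holomorphic function on $\Delta$ whose Laurent series on $U$ has no positive powers of $\zeta$ extends to this sphere, so it is constant. For $m\geq1$, let $Q_m$ be the Faber polynomial defined by
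$$Q_m(g)=\zeta^m+\sum_{l\geq1}b_{ml}\zeta^{-l}.$$
Integrating $Q_m(g)\,dQ_l(g)$ over one of the curves gives the Grunsky relation $l\,b_{ml}=m\,b_{lm}$.

\emph{Step 2: The eigenfunctions.} Fix a nonzero $F_0\geq0$ in $C_c(I)$. The operator $T_{F_0(u)}$ is compact and injective. So $\cA^2_0(\D)$ has an orthonormal basis of joint eigenvectors for the operators $T_a$, with $a$ in the uniform closure of $\cS$. Write these eigenvectors as derivatives $f_j'$, with $f_j=\sum_{m\neq0}c_{jm}\zeta^m$ on $U$. For $i\neq j$, we have $\ip{T_{F(u)}f_i'}{f_j'}=0$ for all $F\in C_c(I)$. Therefore
$$\sum_m m^2c_{im}\overline{c_{jm}}\,\rho^{2m}=0,\qquad\rho_1<\rho<\rho_2.$$
Hence the sets $\Lambda_j=\{m\mid c_{jm}\neq0\}$ are pairwise disjoint. Each contains a positive integer, since $f_j$ is not constant.

By Runge's theorem, $Q_m(g)$ is a locally uniform limit on $\Delta$ of linear combinations of $1$ and the $f_j$. So $m$ belongs to some $\Lambda_j$, and on $\Lambda_j$ the coefficients of $Q_m(g)$ are a nonzero multiple of those of $f_j$. It follows that $m$ is the only positive element of $\Lambda_j$, and that $f_j$ is a multiple of $Q_m(g)$. Thus, up to scalars, the $f_j$ are exactly the $Q_m(g)$.

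In particular, each column of the matrix $(b_{ml})$ has at most one nonzero entry. By the Grunsky relation, so does each row. The first row gives $g=\zeta+\beta\zeta^{-l}$ for some $\beta$ and $l$. If $\beta\neq0$ and $l\geq2$, then
$$Q_2(g)=g^2=\zeta^2+2\beta\zeta^{1-l}+\beta^2\zeta^{-2l}$$
puts two nonzero entries in the second row. Hence $g=\zeta+\beta/\zeta$ and $Q_m=P_m$.

\emph{Step 3: The domain.} Since $g=P_1(g)$ is a multiple of some $f_j$, it extends holomorphically to $\D$. If $g(z_1)=g(z_2)$, then every basis vector, and hence every element of $\cA^2_0(\D)$, has integral zero from $z_1$ to $z_2$. So $g$ is injective. Put $\Omega'=g(\D)$. The $P_m'$ form an orthogonal basis of $\cA^2_0(\Omega')$ that diagonalizes $T_{a\circ g^{-1}}$ for every $a\in\cS$.

We show that $\Omega'$ is bounded. The symbol $F_0(u)$ is bounded below on a disk. Applying the min-max principle to polynomials of degree less than $N$, we see that the $N$-th largest eigenvalue of $T_{F_0(u)}$ is at least $c^N$, for some $c\in(0,1)$. So the eigenvalue belonging to $P_m'$ is at least $c^m$ for infinitely many $m$. Also $\int F_0(u\circ g^{-1})|P_m'|^2dz\le C^m$. Thus $\|P_m'\|^2\le(C/c)^m$ for infinitely many $m$. This is impossible if $\rho_\beta$ is unbounded on $\Omega'$.

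By Lemma \ref{lem:cheb}, the indicator function of $\Omega'$ is almost everywhere a function of $\rho_\beta$. The set $\Omega'$ is open and connected, and it contains $g(\Delta)=E(\beta,\rho_2)$. So it is a subset of full measure of $E(\beta,R)$, where $R=\sup_{\Omega'}\rho_\beta$. Since polynomials are dense in $\cA^2_0(\Omega')$, every element of this space extends holomorphically to $E(\beta,R)$. If $p\in E(\beta,R)\setminus\Omega'$, a branch of $(z-p)^{-1/2}$ on the simply connected domain $\Omega'$ would contradict this. Hence $\Omega'=E(\beta,R)$. Finally, Lemma \ref{lem:cheb} and continuity show that $a\circ g^{-1}$ is a function of $\rho_\beta$ for every $a\in\cS$.
\end{proof}

\end{document}
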